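\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title[A short proof of stable homological stability]{A short proof of stable homological stability for moduli spaces of even-dimensional manifolds}
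\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius and Randal-Williams proved that attaching handles of index at least $n$ does not change the homology of moduli spaces of $2n$-manifolds which have been infinitely stabilised by $S^n\times S^n$. We give a simpler proof in the same generality: all $n\geq 1$, all tangential structures, and all abelian local coefficients.

The proof uses one resolution for handles of every index, and an induction on homological degree in which injectivity is deduced from surjectivity.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The homology of $B\Diff_\partial(W\sharp g(S^n\times S^n))$ in the limit $g\to\infty$, for a compact connected smooth $2n$-manifold $W$, has been described homotopy theoretically by Galatius and Randal-Williams \cite{GRW14,GRW17}. In its general form that description rests on the main theorem of \cite{GRW17}, their \emph{stable homological stability} theorem. It says that a suitable version of this limit is unchanged when handles of index at least $n$ are attached to $W$.

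In this paper we give a simpler proof of that theorem. No result of \cite{GRW14} or \cite{GRW17} is assumed.

\subsection{Statement of the main theorem}

Fix $n\geq 1$ and a map $\theta\colon B\to BO(2n)$ with $B$ path connected, and write $\xi=\theta^*\gamma_{2n}$. A \emph{$\theta$-structure} on a $(2n-i)$-manifold $X$ is a bundle map $\ell_X\colon\varepsilon^i\oplus TX\to\xi$.

\begin{definition}
For a closed $\theta$-manifold $(P,\ell_P)$ of dimension $2n-1$, let
\[
\cN(P,\ell_P)=\coprod_{[W]}\Bun_n(TW;\ell_P)\hq\Diff_\partial(W).
\]
Here $W$ runs over compact manifolds with boundary $P$, up to diffeomorphism relative to $P$, and $\Bun_n(TW;\ell_P)$ is the space of $\theta$-structures on $W$ which extend $\ell_P$ and for which $W\to B$ is $n$-connected.
\end{definition}

We shall often use the following elementary fact about maps $X\to X'\to B$:
\begin{equation}\label{eq:conn}
\parbox{0.8\textwidth}{if $X\to X'$ is $(n-1)$-connected and $X\to B$ is $n$-connected, then $X'\to B$ is $n$-connected.}
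\end{equation}
Let $M$ be a $\theta$-cobordism from $Q$ to $P$ with $(M,Q)$ $(n-1)$-connected. By \eqref{eq:conn}, gluing on $M$ defines a map $\cN(Q,\ell_Q)\to\cN(P,\ell_P)$.

\begin{definition}
A $\theta$-structure on $W_{1,1}=S^n\times S^n\setminus\mathrm{int}(D^{2n})$ is \emph{admissible} if there are two orientation-preserving embeddings $S^n\times D^n\to W_{1,1}$ with the following properties. Their cores meet transversely in one point, and each of the two induced structures on $S^n\times D^n$ extends over $\R^{2n}$ along some orientation-preserving embedding $S^n\times D^n\to\R^{2n}$.
\end{definition}

Choose a tube $[0,1]\times D^{2n-1}\subset M$ running from $Q$ to $P$. Let ${}_PH$ be the connected sum of $[0,1]\times P$ with $S^n\times S^n$, formed over the end of the tube, and define ${}_QH$ likewise. Give ${}_PH$ any $\theta$-structure which starts at $\ell_P$ and is admissible on $W_{1,1}$. Moving the summand through the tube identifies $M\cup_P{}_PH$ with ${}_QH\cup_QM$. This gives a structure on ${}_QH$, new structures $\ell_Q^{(1)},\ell_M^{(1)},\ell_P^{(1)}$ on $Q,M,P$, and a homotopy commutative square of gluing maps. Repeating the construction gives a ladder of such squares.

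\begin{theorem}[{\cite[Theorem 1.3]{GRW17}}]\label{thm:main}
The resulting map
\[
\hocolim_{g\to\infty}\cN(Q,\ell_Q^{(g)})\longrightarrow\hocolim_{g\to\infty}\cN(P,\ell_P^{(g)})
\]
is an abelian homology equivalence. That is, it induces an isomorphism on homology for every local coefficient system on the target on which the commutator subgroups of the fundamental groups act trivially.
\end{theorem}

\subsection{Relation to earlier work}

The proof in \cite[\S\S3--6]{GRW17} is an induction on the index of a handle. For index $n$ it resolves both the source and the target of a gluing map and compares the two resolutions. For higher index it does the same with a second kind of resolution. Our proof differs in three ways.

Firstly, we induct on homological degree and resolve only the target, by discs whose boundaries are parallel to that of the cocore. One resolution then serves for all indices $n\leq k\leq 2n$, and no map between resolutions has to be constructed or identified. The spectral sequence shows that \emph{every} handle attachment is surjective in the next degree. Applying this to an auxiliary handle makes one face map injective, and the simplicial identities do the rest.

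Secondly, contractibility of the complex of discs is proved by one induction on the number of double points, which never leaves the complex. In \cite[\S5]{GRW17} a nullhomotopy through immersed discs is repaired in three stages, with a finite generation argument to restore the connectivity of complements and a separate argument for surfaces. Here each new disc comes with a dual sphere, so connectivity is never lost, and surfaces are included.

Thirdly, only injectivity has to be proved in advance for gluing on $W_{1,1}$, and local coefficients are dealt with by two short lemmas. We also do without the stable handle trading theorem for $4$-manifolds.

Several ingredients are not new. For $k=n$ our resolution is a variant of that of \cite[\S4.3]{GRW17}. The move which removes a double point is that of \cite[\S5]{GRW17}, and is a form of Norman's trick \cite{Norman}. Proposition~\ref{prop:W11} uses half of the argument of \cite[\S3]{GRW17}, and the framework of ends and the device of joining boundary components by a handle come from \cite[\S2]{GRW17}. The passage from a discrete to a topologised complex follows \cite[\S5]{GRW18}. Induction on degree in the spectral sequence of a resolution is Quillen's classical method; for surfaces see \cite{Harer,HV}. An analogue of the theorem for odd-dimensional triads is proved in \cite{LF}.

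\subsection{Results used}\label{sec:used}

Besides transversality, isotopy extension and handle cancellation, we use the following.
\begin{enumerate}[(A)]
\item For $j<\dim X$, a bundle monomorphism $TD^j\to TX$ which is the derivative of an immersion near $\partial D^j$ is homotopic, relative to a neighbourhood of $\partial D^j$, to the derivative of an immersion \cite{Hirsch}. Every embedding $S^n\to\R^{2n}$ is regularly homotopic to a round one \cite{Whitney,Smale}.
\item An $m$-dimensional cobordism which is $r$-connected relative to one end, with $r\leq m-4$, has a handle decomposition on that end with no handles of index at most $r$ \cite{Wall}.
\item Realisation of semi-simplicial spaces preserves levelwise weak equivalences, and commutes with taking homotopy fibres of an augmentation \cite[\S2]{ERW}.
\item Let $A_\bullet$ be a semi-simplicial set, $Z$ a Hausdorff space, and $\cD_\bullet\subset Z\times A_\bullet$ a levelwise open semi-simplicial subspace. If the fibre of $\cD_\bullet$ over each $z\in Z$ has contractible realisation, then $|\cD_\bullet|\to Z$ is a weak equivalence. This is a form of Weiss' microfibration lemma \cite[Lemma 2.2]{Weiss}; see \cite[Corollary 2.9]{GRW18}.
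\end{enumerate}

\section{Definitions}

We may assume that $B$ is a CW complex. Corners are rounded and collars absorbed without comment.

\subsection{Flat $\theta$-structures}

Let $\Fr_j\to B$ be the bundle of linearly independent $j$-frames in $\xi$. The \emph{Gauss map} $D^j\to\Fr_j$ of an immersion $c$ of $D^j$ into a $\theta$-manifold $X$ is obtained by applying $\ell_X\circ Dc$ to the standard basis. Similarly, a codimension zero immersion $X\to\R^{2n}$ frames $X$, and so turns a $\theta$-structure into a map $X\to\Fr_{2n}$. We call the structure \emph{flat} if this map is nullhomotopic. This depends only on the regular homotopy class of the immersion.

A \emph{dual sphere} for an $n$-disc in a $2n$-dimensional $\theta$-manifold is an embedded $n$-sphere which meets the disc in exactly one point, transversely, and whose map to $B$ is nullhomotopic.

All the local geometry we need takes place in the following model of $W_{1,1}$.

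\begin{construction}
Use coordinates $(x,y,u,z)\in\R^{n-1}\times\R^{n-1}\times\R\times\R$, put $\rho=1/10$, and consider the round $n$-spheres
\begin{align*}
a_1&=\{y=0,\ |x|^2+(u+\rho)^2+(z-1)^2=4\rho^2\},\\
a_2&=\{x=0,\ |y|^2+(u-\rho)^2+(z-1)^2=4\rho^2\}.
\end{align*}
They cross at two points, one on each side of $z=1$, and their equators $L_i\times\{1\}$ form a Hopf link. Let $\Sigma$ be obtained from the box $D^{2n-1}\times[0,1]$ by attaching thin neighbourhoods $h_1,h_2$ of the two upper hemispheres as \emph{disjoint} $n$-handles. There is an evident immersion $\iota\colon\Sigma\to\R^{2n}$, and flatness on $\Sigma$ always refers to $\iota$. In $\Sigma$ the spheres $a_i$ meet once, and $\Sigma$ is a regular neighbourhood of their union, so $\Sigma\cong W_{1,1}$. We call $D^{2n-1}\times\{0\}$ the \emph{foot} of $\Sigma$.

The sphere $L_i\times\{0\}$ bounds two discs in $\Sigma$, which we smooth so that they agree near the boundary. The disc $\Delta_i$ is the upper hemisphere of $a_i$ translated down to stand on the foot. The disc $\Delta_i'$ is the union of $L_i\times[0,1]$ and the core of $h_i$. The discs $\Delta_1,\Delta_2$ lie in the lower half of the box as two transverse coordinate discs lie in a ball.
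\end{construction}

\begin{lemma}\label{lem:model}
Give $\Sigma$ a flat structure. Then $\Delta_1'$ and $\Delta_2'$ are disjoint, each has a dual sphere in $\Sigma$, and the Gauss maps of $\Delta_i$ and $\Delta_i'$ are homotopic relative to the boundary.
\end{lemma}

\begin{proof}
Disjointness is clear. The disc $\Delta_1'$ meets $a_2$ only at the lowest point of $a_2$, transversely, and likewise for $\Delta_2'$ and $a_1$. These spheres are nullhomotopic in $B$ by flatness. Finally, $\iota\Delta_i$ and $\iota\Delta_i'$ are isotopic relative to the boundary by vertical stretching. As $\Sigma\to\Fr_{2n}$ factors through a contractible space, the last claim follows.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $X$ be a connected $2n$-dimensional $\theta$-manifold containing an admissible $W_{1,1}$. Every embedding of the foot of $\Sigma$ into $\partial X$ extends to an embedding $\Sigma\to X$ for which the induced structure is flat.
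\end{lemma}

\begin{proof}
By admissibility, a tubular neighbourhood of each of the two cores is flat with respect to some embedding into $\R^{2n}$. By (A) there is therefore a diffeomorphism $\psi_i$, from a tubular neighbourhood of $a_i$ to one of the $i$th core, which takes $a_i$ to the core and induces a flat structure.

We may precompose $\psi_i$ with any isometry of $a_i$, extended by the identity in the directions perpendicular to the span of $a_i$. Rotations arrange that both $\psi_i$ take the crossing point in $\Sigma$ to the crossing point of the cores. A reflection of $a_i$ fixing that point reverses the orientation of its tangent space and not of its normal space. So we can also arrange that $\psi_1$ and $\psi_2$ induce the same orientations on the tangent spaces of both cores there. They can then be isotoped to agree near that point, and glue to an embedding of a regular neighbourhood of $a_1\cup a_2$. This is a copy of $\Sigma$ in the interior of $X$, and it is flat because $\Sigma\simeq a_1\vee a_2$.

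Since $\partial\Sigma$ is connected, a tube in the complement of this copy joins its foot to the given disc in $\partial X$. The two parametrisations agree up to isotopy and possibly a reflection. A reflection is absorbed by a symmetry of $\Sigma$ which preserves flatness: reflect $x_1$ if $n>1$, and $u$ if $n=1$.
\end{proof}

\subsection{Stable homological stability}

Fix a closed $(2n-2)$-dimensional $\theta$-manifold $J$ and a point $*\in J$. From now on $P,Q,\ldots$ denote compact $(2n-1)$-dimensional $\theta$-manifolds with boundary $J$. A \emph{cobordism} $M\colon Q\leadsto P$ is a $\theta$-cobordism which is a product, as a $\theta$-manifold, along $J$. The \emph{base component} of any of these is the component containing $*$.

\begin{definition}
An \emph{end} is a sequence of cobordisms $K_{g,g+1}\colon K_g\leadsto K_{g+1}$, $g\geq0$, such that $(K_{g,g+1},K_g)$ is $(n-1)$-connected and the base component of $K_{g,g+1}$ contains an admissible $W_{1,1}$. We regard the $K_g$ as lying on the other side of $J$, so that $P\cup_JK_g$ is a closed $\theta$-manifold, and set
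\[
\cF_g(P)=\cN(P\cup_JK_g),\qquad \cF(P)=\hocolim_{g\to\infty}\cF_g(P).
\]
\end{definition}

Fix an end. If $M\colon Q\leadsto P$ has $(M,Q)$ $(n-1)$-connected, then gluing on $M$ commutes with gluing on $K_{g,g+1}$ and defines $M_*\colon\cF(Q)\to\cF(P)$. We shall prove the following. After reindexing the end, it also contains the strengthened form \cite[Theorem 2.15]{GRW17} of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stab}
If $(M,Q)$ is $(n-1)$-connected, then $M_*\colon\cF(Q)\to\cF(P)$ is an abelian homology equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, using Theorem~\ref{thm:stab}]
Let $M^\circ\colon Q^\circ\leadsto P^\circ$ be the complement of the open tube, so $J=S^{2n-2}$ and $K_0=D^{2n-1}$. The pair $(M^\circ,Q^\circ)$ is $(n-1)$-connected. For $n\geq2$ this is general position, as the core of the tube has codimension $2n-1>n$. For $n=1$, each component of $M^\circ$ is a component of $M$ or contains a side of the tube, and so meets $Q^\circ$.

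Homotopies of $\theta$-structures change the ladder only by an isomorphism in the homotopy category. So we may assume that $\ell_M$ is a product along the tube and, inductively, that the structure on each copy of ${}_PH$ is a product on $[0,1]\times P^\circ$. The remaining parts of these copies form an end, and moving a summand through the tube just exchanges the order in which $M^\circ$ and $K_{g,g+1}$ are glued on. Hence the ladder is isomorphic in the homotopy category to the ladder $\cF_g(Q^\circ)\to\cF_g(P^\circ)$. The two maps of telescopes then agree up to homotopy on each finite stage, and Lemma~\ref{lem:ab}(ii) applies.
\end{proof}

\subsection{Elementary simplifications}

A \emph{cylinder} is a cobordism whose underlying manifold is a product, with any $\theta$-structure. It induces a weak equivalence. A cobordism is \emph{elementary} if it is obtained from a cylinder on its incoming end by attaching a single handle, of index $k$ with $n\leq k\leq2n$.

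\begin{lemma}\label{lem:handles}
It suffices to prove Theorem~\ref{thm:stab} for elementary cobordisms.
\end{lemma}

\begin{proof}
For $n\geq3$, (B) shows that $M$ is a cylinder or a composite of elementary cobordisms. For $n=1$ the same follows by cancelling $0$-handles.

For $n=2$, cancel the $0$-handles and split off the handles of index at least $3$. Then $M$ has only $1$- and $2$-handles and $(M,Q)$ is still $1$-connected. So the core of each $1$-handle can be closed up, by a path in $Q$, to a loop which is nullhomotopic in $M$. Represent these loops by disjoint circles in the $3$-manifold between the $1$- and $2$-handles, each running once over its own $1$-handle and over no other. By general position they miss the $2$-handles, and so lie in $P$.

These circles are nullhomotopic in $B$, and $\pi_1SO(2)\to\pi_1SO(4)$ is onto. They can therefore be framed so that the $\theta$-structure extends over $2$-handles attached along them. Let $N\colon P\leadsto P'$ consist of these handles. They cancel the $1$-handles of $M$, so both $N$ and $N\circ M$ have only $2$-handles. The claim follows from the 2-out-of-3 property in Lemma~\ref{lem:ab}(i).
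\end{proof}

\section{Proof of Theorem \ref{thm:stab}: injectivity for $W_{1,1}$}

A \emph{$W_{1,1}$-cobordism} is a cobordism whose underlying manifold is the connected sum of a cylinder with $S^n\times S^n$, and whose structure is flat on the summand $W_{1,1}\cong\Sigma$. Equivalently, it is a cylinder with a flat $\Sigma$ glued by its foot to one end, and either end may be used. It is a composite of two elementary cobordisms of index $n$. We call it \emph{based} if $\Sigma$ lies in the base component.

Call a map $f\colon X\to Y$ \emph{finitely split} if the following holds. Whenever $Z$ is a connected finite CW complex, $A\subset Z$ is a non-empty subcomplex, and $\alpha\colon A\to X$ is a map such that $f\alpha$ extends over $Z$, the map $\alpha$ itself extends over $Z$. Such maps are injective on homology, by Lemma~\ref{lem:split}.

\begin{proposition}\label{prop:W11}
If $H\colon Q\leadsto Q'$ is a based $W_{1,1}$-cobordism, then $H_*$ is finitely split.
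\end{proposition}

\begin{proof}
The map $H_*\colon\cF_g(Q)\to\cF_g(Q')$ glues on a collar of $Q\cup K_g$ with a flat $\Sigma$ attached. The map $s\colon\cF_g(Q)\to\cF_{g+1}(Q)$ glues on $([0,1]\times Q)\cup K_{g,g+1}$. By Lemma~\ref{lem:flat} the first of these manifolds embeds in the second relative to $Q\cup K_g$. The embedding respects $\theta$-structures up to homotopy, because two flat structures on $\Sigma$ which agree on the foot are homotopic relative to the foot.

Gluing on the complement of this embedding defines a map $r$, from $\cF_g(Q')$ to the moduli space of all $\theta$-manifolds with boundary $Q\cup K_{g+1}$, with $rH_*\simeq s$. In particular $r$ takes every path component hit by $H_*$ into $\cF_{g+1}(Q)$. Given $\alpha$ and an extension $\beta$ of $H_*\alpha$, we may assume by compactness that they map to $\cF_g(Q)$ and $\cF_g(Q')$. Then $r\beta$ extends $s\alpha\simeq\alpha$ up to homotopy, which suffices.
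\end{proof}

\section{Proof of Theorem \ref{thm:stab}: stability for all handles}

\subsection{A semi-simplicial resolution}

Let $M\colon Q\leadsto P$ be elementary of index $k$, and put $j=2n-k\leq n$. Seen from $P$, it is a collar with a $j$-handle attached. Prolong this handle across the collar to an embedding
\[
\phi\colon(D^j,\partial D^j)\times D^k\longrightarrow(M,P).
\]
For $t\in(-1,1)$ let $\phi_t=\phi(-,te_1)$, with image $D_t$. These are parallel copies of the cocore.

For a finite set $S\subset(-1,1)$, let $V_S\colon P_S\leadsto P$ be a regular neighbourhood of $P\cup\bigcup_{t\in S}D_t$ in $M$. Each $V_{\{s\}}$ is $M$ up to a cylinder. For $t\notin S$ we have $V_{S\cup\{t\}}=V_S\circ N_{S,t}$, where $N_{S,t}\colon P_{S\cup\{t\}}\leadsto P_S$ is elementary of index $k$. Its cocore is the part of $D_t$ outside $V_S$.

\begin{definition}
Let $W$ be a $2n$-dimensional $\theta$-manifold with $P\subset\partial W$. A \emph{disc with label $t$} is an embedding $D^j\to W$ which agrees with $\phi_t$ near $\partial D^j$, in collar coordinates, and takes interior to interior. A \emph{marking} of it is a homotopy, relative to $\partial D^j$, from its Gauss map to that of $\phi_t$. A \emph{system} is a finite set of disjoint marked discs with distinct labels. It is \emph{good} if the complement of its discs maps $n$-connectedly to $B$.

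Let $Y_p(W)$ be the space of good systems of $p+1$ discs, ordered by their labels. We use the usual topology on labels, the $C^\infty$ topology on discs, and the compact-open topology on markings.
\end{definition}

By \eqref{eq:conn}, a good system remains good when a disc is forgotten or when $K_{g,g+1}$ is glued on. Letting the $\theta$-structure on $W$ vary, taking homotopy orbits by $\Diff_\partial(W)$ and summing over $W$, we obtain a semi-simplicial space over $\cF_g(P)$. In each degree this is a Serre fibration with fibre $Y_p(W)$, because markings can be carried along a homotopy of $\theta$-structures. The homotopy colimit over $g$ is an augmented semi-simplicial space $\cY_\bullet\to\cF(P)$.

\begin{lemma}\label{lem:thicken}
Consider the space of pairs consisting of an embedding $e\colon V_S\to W$ and a homotopy from $e^*\ell_W$ to $\ell_{V_S}$, both relative to $P$. Restriction to the $D_t$ is a weak equivalence from this space to the space of systems in $W$ with label set $S$.
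\end{lemma}

\begin{proof}
By uniqueness of tubular neighbourhoods, such a pair amounts to disjoint discs with normal framings, standard on the boundary, together with homotopies relative to the boundary from the resulting maps $D^j\to\Fr_{2n}$ to those given by $\phi$. This is the same as a system together with lifts of its markings along the fibration $\Fr_{2n}\to\Fr_j$, prescribed on $(D^j\times\{1\})\cup(\partial D^j\times[0,1])$. The space of such lifts is contractible.
\end{proof}

\begin{proposition}\label{prop:cut}
If $|S|=p+1$, then gluing on $V_S$ with its discs $D_t$ is a weak equivalence $\cF(P_S)\to\cY_p$. Consequently $\cY_0\to\cF(P)$ is equivalent to $M_*$, and every face map of $\cY_\bullet$ is equivalent to the map induced by an elementary cobordism $N_{S,t}$.
\end{proposition}

\begin{proof}
The labels of a system can be moved by an isotopy supported in a collar of $P$, carrying the markings along. As the space of labels $t_0<\dots<t_p$ is contractible, we may fix the label set to be $S$. By Lemma~\ref{lem:thicken} we may then replace systems by embeddings $e$ with homotopies.

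By isotopy extension, the space of embeddings $e$ is a disjoint union of $\Diff_\partial(W)$-orbits. The stabiliser of $e$ is equivalent to $\Diff_\partial(W')$, where $W'$ is the closure of the complement of $e$. As $W$ and the orbit vary, $W'$ runs once through the diffeomorphism classes of manifolds with boundary $P_S\cup K_g$. For fixed $e$, the choices of $\ell_W$ and of the homotopy form the homotopy fibre of the fibration $\ell_W\mapsto e^*\ell_W$, whose fibre is the space of $\theta$-structures on $W'$ relative to its boundary. Finally, goodness says exactly that $W'\to B$ is $n$-connected.
\end{proof}

In Section~\ref{sec:contr} we will prove the following.

\begin{theorem}\label{thm:res}
The map $|\cY_\bullet|\to\cF(P)$ is a weak equivalence.
\end{theorem}

\subsection{An auxiliary cobordism}

The two face maps $\cY_1\to\cY_0$ correspond to the cobordisms $N=N_{\{s\},t}$ with $t>s$ and with $t<s$. Both end at $P_{\{s\}}\cong Q$.

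\begin{lemma}\label{lem:aux}
There is an elementary cobordism $U$ such that $N\circ U$ is a cylinder if $k>n$, and a $W_{1,1}$-cobordism if $k=n$. In the second case, by choosing between $t>s$ and $t<s$, the summand may be placed at any given component of $Q$ which meets the attaching region of the handle of $M$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the cocore of $N$. The part of the strip between $D_s$ and $D_t$ which lies outside $V_{\{s\}}$ is a $(j+1)$-dimensional half-disc $E$, bounded by $\Delta$ and a $j$-disc in $P_{\{s\}}$. A regular neighbourhood of $P_{\{s\}}\cup E$ is a collar $P_{\{s\}}\times[0,1]$. It is obtained from $N$ by attaching a $(j+1)$-handle, which seen from the other side has index $k-1$. If $k>n$, take $U$ to be this handle.

If $k=n$, shrink $E$ into a chart. This gives coordinates on the collar in which $\Delta$ is the disc $\Delta_1$ in a box $D^{2n-1}\times[0,1]$. Form $H$ from the collar by attaching $h_1$ and $h_2$ to this box. As the box is contractible, the $\theta$-structure extends so that $\Sigma$ is flat, and then $H$ is a $W_{1,1}$-cobordism ending at $P_{\{s\}}$. By Lemma~\ref{lem:model}, the Gauss map of $\Delta_1'$ is homotopic to that of $\Delta$. So Lemma~\ref{lem:thicken}, with $N$ in place of $M$, identifies $N$ with a regular neighbourhood of $P_{\{s\}}\cup\Delta_1'$, after a homotopy of the structure on $H$. This neighbourhood is the collar together with $h_1$. Hence $H=N\circ U$, where $U$ consists of the $n$-handle $h_2$.

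The attaching region of $M$ corresponds to the boundary of the tube around $D_s$, and $E$ meets it on the side facing $D_t$. This region is connected unless $k=1$, when its two components are the two sides. The last claim follows.
\end{proof}

\subsection{The induction}

Write $\widetilde X$ for the disjoint union of the universal abelian covers of the path components of $X$. An integral homology equivalence $X\to Y$ identifies $\widetilde X$ with the pullback of $\widetilde Y$. The lift is unique up to deck transformations, which do not affect injectivity or surjectivity on homology.

\begin{proof}[Proof of Theorem~\ref{thm:stab}, assuming Theorem~\ref{thm:res}]
We show that every elementary cobordism induces an isomorphism on $\cH_*$, first for $\cH_*(X)=H_*(X;\Z)$ and then for $\cH_*(X)=H_*(\widetilde X;\Z)$. This suffices by Lemmas~\ref{lem:handles} and~\ref{lem:ab}(i). The argument is the same both times. The second time, all maps which occur are already known to be integral homology equivalences, and we use the covers of the $\cY_p$ pulled back from $\cF(P)$.

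Let $m\geq0$, and suppose that all elementary cobordisms induce isomorphisms on $\cH_q$ for $q<m$. Call a map or a cobordism \emph{injective} or \emph{surjective} if it is so on $\cH_m$.

\medskip\noindent\textbf{Step 1.} \emph{Every elementary cobordism $M$ is surjective.}
Theorem~\ref{thm:res} gives a spectral sequence
\[
E^1_{p,q}=\cH_q(\cY_p)\Longrightarrow\cH_{p+q}(\cF(P)).
\]
For $q<m$ the augmentation identifies each $\cH_q(\cY_p)$ with $\cH_q(\cF(P))$, by Proposition~\ref{prop:cut} and the inductive hypothesis. All face maps then become the identity, so $E^2_{p,q}=0$ for $p>0$ and $q<m$. We therefore have an exact sequence
\begin{equation}\label{eq:exact}
\cH_m(\cY_1)\xrightarrow{\ d_0-d_1\ }\cH_m(\cY_0)\xrightarrow{\ M_*\ }\cH_m(\cF(P))\longrightarrow0.
\end{equation}
So $M$ is surjective. As $M$ was arbitrary, so are all face maps of $\cY_\bullet$.

\medskip\noindent\textbf{Step 2.} \emph{If one of the face maps $\cY_1\to\cY_0$ is injective, then so is $M$.}
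By symmetry, suppose that it is $d_1$. The identity $d_1d_1=d_1d_2$ shows that $d_1=d_2$ on $\cH_m(\cY_2)$. On this group we then have
\[
d_0d_0=d_0d_1=d_0d_2=d_1d_0.
\]
Since $d_0\colon\cY_2\to\cY_1$ is surjective, $d_0=d_1$ on $\cH_m(\cY_1)$. Now apply \eqref{eq:exact}.

\medskip\noindent\textbf{Step 3.} \emph{Every elementary cobordism $M$ is injective.}
The cobordism $U$ of Lemma~\ref{lem:aux} is surjective by Step 1. So if $N\circ U$ is injective then $N$ is, and then $M$ is by Step 2. This settles the case $k>n$. By Proposition~\ref{prop:W11} and Lemma~\ref{lem:split}, it also settles the case where $k=n$ and the attaching region meets the base component.

For the remaining case it is enough to show that a $W_{1,1}$-cobordism $H\colon Q\leadsto Q'$ which is not based is also injective. Attach a $1$-handle to the incoming end of a cylinder on $Q$, joining the base component to the component at which $H$ has its summand. As $B$ is path connected, the $\theta$-structure extends over this handle, after reflecting one attaching disc if necessary. We obtain an elementary cobordism $C\colon R\leadsto Q$ of index $2n-1$, whose attaching region meets the base component of $R$. Moving the summand through $C$ gives
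\[
H\circ C=C'\circ H',
\]
where $H'$ is a based $W_{1,1}$-cobordism and $C'$ has the same underlying manifold as $C$. We already know that $H'$ and $C'$ are injective and that $C$ is surjective. Hence $H$ is injective, which completes the induction.
\end{proof}

\section{Contractibility of the complex of discs}\label{sec:contr}

It remains to prove Theorem~\ref{thm:res}. Fix $W\in\cF_g(P)$. For $i\geq g$ let $W_i\in\cF_i(P)$ be its image, and let $W_\infty=\bigcup_iW_i$. Call a system in $W_\infty$ good if it is good in $W_i$ for all large $i$. Then $Y_p=Y_p(W_\infty)$ is the increasing union of the open subspaces $Y_p(W_i)$. Homotopy fibres commute with telescopes, so by (C) the homotopy fibre of $|\cY_\bullet|\to\cF(P)$ over $W$ is $|Y_\bullet|$. We must show that it is weakly contractible.

\begin{lemma}\label{lem:good}
Let $\sigma$ be a good system and $\sigma\sqcup\{v\}$ a system. If $j<n$, or if $j=n$ and $v$ has a dual sphere $a$ disjoint from $\sigma$, then $\sigma\sqcup\{v\}$ is good.
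\end{lemma}

\begin{proof}
Let $X$ be the complement of $\sigma$ in $W_i$, for large $i$, and let $X_0\subset X$ be the complement of a thin open tubular neighbourhood of $v$. Up to homotopy, $X$ is obtained from $X_0$ by attaching a $k$-cell normal to $v$. If $j<n$, then $X_0\to X$ is $n$-connected.

If $j=n$, we may take this cell to be the part of $a$ outside $X_0$, so $X\simeq X_0\vee a$. The inclusion of $X_0$ in $X$ is then split, so $X_0\to B$ is injective on $\pi_q$ for $q<n$. As $a\to B$ is nullhomotopic, $X\to B$ factors up to homotopy through $X_0\to B$, so the latter is surjective on $\pi_q$ for $q\leq n$.
\end{proof}

\begin{construction}[The move]\label{con:move}
Let $j=n$ and let $X$ be the complement of a good system in $W_\infty$. It is connected. Let $G\subset X$ be a non-empty finite union of properly immersed $n$-discs in general position. As $G$ is compact, it misses some admissible $W_{1,1}\subset X$. Let $\Omega$ be the component of $X\setminus G$ containing this $W_{1,1}$, and call a point of $G\cap\mathrm{int}(X)$ \emph{accessible} if it lies in the closure of $\Omega$. Then
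\begin{equation}\label{eq:access}
\parbox{0.8\textwidth}{some disc contains an accessible point; and if this disc contains a double point of $G$, then it contains an accessible double point.}
\end{equation}
For $n\geq2$ every point is accessible. For $n=1$ the first statement holds because $X$ is connected. For the second, follow the arc on the side of $\Omega$ to the nearest double point.

Let $x$ be accessible. Identify a small ball around $x$ with the lower half of the box in $\Sigma$, in such a way that its top face lies in $\Omega$ and $G$ meets it in $\Delta_1$, or in $\Delta_1\cup\Delta_2$ if $x$ is a double point. Apply Lemma~\ref{lem:flat} to that top face, in the part of $\Omega$ outside the ball. This extends the ball to a flat $\Sigma\subset X$ which meets $G$ nowhere else.

The \emph{move at $x$} replaces each sheet $\Delta_i$ by $\Delta_i'$. By Lemma~\ref{lem:model} it preserves the homotopy classes of Gauss maps, removes the double point $x$ if there was one, and creates no others. If the altered discs were embedded, each acquires a dual sphere disjoint from all the unaltered discs.
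\end{construction}

We first treat a discrete complex. The labelled discs in $W_\infty$ which admit a marking form a second countable space. Admitting a marking is preserved by small perturbations, including those which move the label. By making one choice in each member of a countable base in turn, we obtain a dense set $\cC$ of such discs which have distinct labels, are pairwise transverse, and have no triple points. Fix a marking of each.

For a good system $\sigma$, possibly empty and not necessarily in $\cC$, let $\cA(\sigma)$ be the simplicial complex whose simplices are the non-empty finite sets $\tau\subset\cC$ for which $\sigma\sqcup\tau$ is a good system.

\begin{proposition}\label{prop:discrete}
The complex $\cA(\sigma)$ is contractible.
\end{proposition}

\begin{proof}
Let $X$ be the complement of $\sigma$ in $W_\infty$, and let $t$ be a label not used by $\sigma$. The map from the $j$-frame bundle of $X$ to $\Fr_j$ is a pullback of $X\to B$, so it is $n$-connected. Hence the Gauss map of $\phi_t$ lifts along it, up to homotopy relative to the boundary. By (A) there is an immersed disc in $X$ with label $t$ which admits a marking, and we put it in general position.

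If $j<n$ this disc is embedded, and a nearby member of $\cC$ is a vertex of $\cA(\sigma)$ by Lemma~\ref{lem:good}. The members of $\cC$ are pairwise disjoint, so by the same lemma every finite set of vertices spans a simplex. This finishes the case $j<n$.

Let $j=n$. By \eqref{eq:access} we can remove the double points of the immersed disc one at a time by the move, and one more move gives it a dual sphere. A nearby member of $\cC$ is then a vertex, so $\cA(\sigma)$ is non-empty.

Now let $A\subset\cA(\sigma)$ be a non-empty finite subcomplex, and let $G$ be the union of its vertices. We show that $A\to\cA(\sigma)$ is nullhomotopic, by induction on the number of double points of $G$. By Lemma~\ref{lem:thicken} each vertex $v$ has a normal framing which is standard on the boundary. Pushing $v$ slightly in the direction $\pm e_1$ gives a disjoint \emph{parallel copy}, which has a nearby label and admits a marking. By \eqref{eq:access}, one of the following two cases occurs.

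\medskip\noindent\textbf{Case 1.} \emph{Some vertex $v$ has an accessible point and meets no other vertex.}
Add a parallel copy of $v$ to $G$, on the side of $\Omega$ if $n=1$, and perform the move on this copy. Approximate the result by $v'\in\cC$. Then $v'$ and its dual sphere lie in $X$ and are disjoint from every vertex of $A$. By Lemma~\ref{lem:good}, $A$ lies in the star of $v'$.

\medskip\noindent\textbf{Case 2.} \emph{There is an accessible double point $x\in v\cap w$.}
Add parallel copies of $v$ and $w$ to $G$. If $n=1$, push both towards a quadrant at $x$ which lies in $\Omega$. The point near $x$ where the two copies cross is then accessible. Perform the move there, and approximate the two resulting discs by $v',w'\in\cC$.

The disc $v'$ is disjoint from $v$ and from every vertex of $A$ which is disjoint from $v$. It has a dual sphere in $X$ disjoint from all vertices of $A$. By Lemma~\ref{lem:good}, $\tau\cup\{v'\}$ is a simplex of $\cA(\sigma)$ for each simplex $\tau$ of $A$ containing $v$. The same holds for $w$ and $w'$, and no simplex contains both $v$ and $w$. So sending $v\mapsto v'$ and $w\mapsto w'$, and fixing the other vertices, defines a simplicial map $A\to\cA(\sigma)$ which is contiguous, hence homotopic, to the inclusion. The vertices of its image have one double point fewer than those of $A$, so it is nullhomotopic by induction.
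\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Ordering vertices by their labels makes $\cA(\emptyset)$ a semi-simplicial set $A_\bullet$. Let $\cD_{p,q}\subset Y_p\times A_q$ consist of the pairs $(\sigma,\tau)$ for which $\sigma\sqcup\tau$ is a good system. This is an open subset, as goodness is invariant under isotopy. The fibre of $\cD_{p,\bullet}$ over $\sigma$ is $\cA(\sigma)$. By Proposition~\ref{prop:discrete}, (D) and (C), the projection $|\cD_{\bullet,\bullet}|\to|Y_\bullet|$ is therefore a weak equivalence.

Moving linearly from $\sigma$ to $\tau$ in the simplex $\sigma\sqcup\tau$ gives a homotopy from this projection to the composite
\[
|\cD_{\bullet,\bullet}|\longrightarrow|A_\bullet|\longrightarrow|Y_\bullet|.
\]
The middle space is contractible by Proposition~\ref{prop:discrete}. Hence $|Y_\bullet|$ is weakly contractible.
\end{proof}

\appendix
\section{Abelian local coefficients}

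We replace spaces by CW complexes where convenient.

\begin{lemma}\label{lem:ab}
\begin{enumerate}[(i)]
\item A map $f\colon X\to Y$ is an abelian homology equivalence if and only if $f$ and its lift $\tilde f\colon\widetilde X\to\widetilde Y$ are integral homology equivalences. In particular, such maps have the 2-out-of-3 property.
\item If $f$ is an abelian homology equivalence and $f'$ is homotopic to $f$ on each finite subcomplex of $X$, then $f'$ is an abelian homology equivalence.
\end{enumerate}
\end{lemma}

These facts also appear in \cite[\S2 and Appendix A]{GRW17}; we include the proofs.

\begin{proof}
We may assume that $X$ and $Y$ are connected. Put $\pi=H_1(Y;\Z)$. For (i), necessity follows by taking coefficients in $\Z$ and in $\Z[\pi]$. Conversely, $\tilde f$ induces a quasi-isomorphism of bounded below complexes of free $\Z[\pi]$-modules. This remains one after tensoring with any $\Z[\pi]$-module.

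For (ii), $f$ and $f'$ agree on integral homology. Over each connected finite subcomplex, $\tilde f'$ is homotopic to $\tilde f$ followed by a deck transformation. So $\tilde f_*$ and $\tilde f'_*$ have the same kernel. Their images are $\pi$-invariant, so these are equal too.
\end{proof}

\begin{lemma}\label{lem:split}
A finitely split map $f\colon X\to Y$ is injective on integral homology. If it is an integral homology equivalence, then $\tilde f$ is injective on integral homology as well.
\end{lemma}

\begin{proof}
Taking $Z$ to be an interval shows that $f$ is injective on $\pi_0$. So we may assume that $f$ is an inclusion of connected CW complexes. A cycle in $X$ which bounds in $Y$ bounds in a connected finite subcomplex $Z$ meeting $X$. The inclusion of $Z\cap X$ extends to a map $Z\to X$, so the cycle bounds in $X$.

Now let $c$ be a cycle in $\widetilde X$ which bounds in $\widetilde Y$. Choose connected finite subcomplexes $A\subset X$ and $A\subset Z\subset Y$ such that $c$ lies over $A$ and bounds over $Z$. As $H_1(X)\to H_1(Y)$ is onto, there is a connected finite subcomplex $Z'\supset Z$ in which every $1$-cycle of $Z$ is homologous to one in $Z'\cap X$. Let $r\colon Z'\to X$ extend the inclusion of $Z'\cap X$. Then $r|_Z$ and the inclusion of $Z$ induce the same map $H_1(Z)\to H_1(Y)$. Hence $r|_Z$ lifts to a map of principal $H_1(Y)$-bundles $\widetilde Y|_Z\to\widetilde X$. We can choose the lift to be the identity over one point of $A$, and so over all of $A$. It follows that $c$ bounds in $\widetilde X$.
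\end{proof}

\end{document}
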